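\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trq}{\mathrm{tr}_q}
\newcommand{\Kdetq}{\mathrm{Kdet}_q}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\mathrm{wt}}

\title{A short proof of the quantum Kasteleyn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas, Kenyon, Ovenhouse, Panitch and Tata showed that the quantum $n$-dimer partition function of a planar bipartite graph equals its $q$-Kasteleyn determinant, up to sign. We give a short self-contained proof, which matches the two sides term by term and does not use the classical ($q=1$) theorem. The main step is to extend the sign of a multiweb to all edge multiplicities whose vertex degrees have the parity of $n$. Its constancy can then be checked on a single face.
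\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the quantum Kasteleyn theorem of \cite{DKOPT}. The theorem has an algebraic part, which concerns quantum matrices, and a planar part, which concerns signs. We reduce the first to one $2\times2$ identity and the second to the sign of one cyclic permutation.

\subsection{The classical case}

Kasteleyn \cite{Kasteleyn} counted the dimer covers of a planar graph by attaching signs to its edges. In the bipartite case the count is a determinant. If each edge also carries an $n\times n$ matrix, this determinant becomes a sum of traces of $n$-multiwebs, that is, of multisets of edges covering every vertex $n$ times. Kenyon \cite{Kenyon} proved this for $\mathrm{SL}_2$-connections, and Douglas, Kenyon and Shi \cite{DKS} proved it for all $n$. Kenyon and Ovenhouse \cite{KO} allowed arbitrary cilia and a rank that varies with the vertex, and Tata \cite{Tata} extended the formula to surfaces using spin structures.

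\subsection{The quantum case}

Building on Sikora's web invariants \cite{Sikora}, Douglas, Kenyon, Ovenhouse, Panitch and Tata \cite{DKOPT} put a quantum matrix on each edge and deformed both sides of the formula. The sum of traces becomes the quantum partition function $Z_q(\Phi_q)$, and the determinant becomes the $q$-Kasteleyn determinant $\Kdetq(\Phi_q)$. All definitions are recalled in Section \ref{sec:prelim}. Their Theorem 3 is the following statement, in which we have made the sign explicit.

\begin{introtheo}\label{main}
Let $n\geq1$, and let $G$ be a ciliated planar bipartite graph with Kasteleyn signs $\epsilon$ and an edge-commuting quantum connection $\Phi_q$. Then
$$
Z_q(\Phi_q)=\pm\Kdetq(\Phi_q).
$$
For even $n$ the sign is $+$. For odd $n$ it is the sign with which any one dimer cover of $G$ enters the ordinary Kasteleyn determinant.
\end{introtheo}

The cilia are arbitrary, and $G$ need not be simple or connected.

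\subsection{Earlier proofs and the present one}

The proof in \cite{DKOPT} rewrites each side in terms of quantum minors, using the expansion formulas of \cite{PW} for the traces and a factorization of permutations for the determinant. For the signs it quotes the classical theorem. The shortest proof of that theorem for arbitrary cilia that we know is the one in \cite{KO}. It computes the product of the Kasteleyn signs around an arbitrary cycle by induction on the enclosed faces, and follows one color while multiplicities are shifted along the cycle. It then relates the edges entering the cycle to the enclosed vertices, and joins any two multiwebs by such shifts.

Cycles are convenient there because a face of a multiweb cannot always be rotated: a multiplicity might become negative. We avoid this by leaving the set of multiwebs. The relevant sign is defined, without colors, for all multiplicities whose vertex degrees are congruent to $n$ modulo $2$. In this larger set one can always \emph{add} the boundary of a face, and the change of sign is exactly Kasteleyn's rule for that face (Proposition \ref{prop:sign}). On the algebraic side, we sort the colors at the white end of each edge (Lemma \ref{lem:sort}), after which the terms of the trace are those of $\Kdetq$. The proof uses no quantum minors and quotes no result from the papers above.

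Several ingredients are borrowed. The correspondence between colorings and dimer covers of the blow up graph comes from \cite{DKS}. The exchange in Lemma \ref{lem:sort} is the standard proof that quantum determinants are $q$-alternating \cite{PW,CFRS}, and it appears in Grassmann form in \cite[Appendix A]{DKOPT}. Moving letters in pairs is the usual device of Grassmann calculus, applied to web signs in \cite{Tata}. The study of Kasteleyn signs modulo $2$ is also well established: see \cite{Kuperberg,CR}, and \cite{Gobron} for an approach to the Ising Pfaffian through the cycle space. For a different short proof when $n=1$, see \cite{Speyer}.

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions and remarks on them. Fix $n\geq1$. Put $[p]=q^{p-1}+q^{p-3}+\dots+q^{1-p}$ and $[p]!=[1][2]\cdots[p]$, where $q$ is a nonzero complex number with $[n]!\neq0$. The number of inversions of a permutation $\sigma$ is $\ell(\sigma)$.

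\subsection{Planar graphs}

\begin{defi}
Throughout, $G$ is a finite bipartite graph embedded in the plane and having a dimer cover (perfect matching). Its black vertices are $b_1,\dots,b_N$, its white vertices are $w_1,\dots,w_N$, and its edge set is $E$. Each vertex has a \emph{cilium}, a mark in one of the corners between consecutive edges. Starting from the cilium, the edges are ordered counterclockwise at a black vertex and clockwise at a white vertex.

A \emph{face} $f$ is a bounded face of a connected component of $G$. The function $\partial f:E\to\Z_{\geq0}$ records how many times its boundary walk uses each edge.

For $\epsilon:E\to\{\pm1\}$ and $m:E\to\Z_{\geq0}$, write $\epsilon^m=\prod_e\epsilon(e)^{m_e}$. We call $\epsilon$ a choice of \emph{Kasteleyn signs} if
\begin{equation}\label{eq:rule}
\epsilon^{\partial f}=(-1)^{r-1+(n+1)k}
\end{equation}
whenever $f$ is a face of length $2r$ with $k$ cilia in its corners.
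\end{defi}

\subsection{Multiwebs}

\begin{defi}
Given $m:E\to\Z_{\geq0}$, the \emph{split graph} $G_m$ is obtained by replacing each edge $e$ with a \emph{bundle} of $m_e$ parallel \emph{strands}, keeping the cilia in place. The edge of $G$ under a strand $s$ is $e_s$. We call $m$ a \emph{multiweb} if every vertex of $G_m$ has degree $n$. The set of multiwebs is $\Omega_n$.

Let $u_v$ be the word that lists the strands at the vertex $v$ in order, and put
$$
u_W=u_{w_1}\cdots u_{w_N},\qquad u_B=u_{b_1}\cdots u_{b_N}.
$$
Each of these two words contains every strand once. Since black and white vertices are read in opposite directions, each bundle occurs in both as the same block of consecutive letters.
\end{defi}

\subsection{Quantum connections and traces}

\begin{defi}
A matrix $M$ over a complex algebra is a \emph{quantum matrix} if each of its $2\times2$ submatrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies
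$$
ab=qba,\quad cd=qdc,\quad ac=qca,\quad bd=qdb,\quad bc=cb,\quad ad-da=(q-q^{-1})bc.
$$
An \emph{edge-commuting quantum connection} $\Phi_q$ consists of an $n\times n$ quantum matrix $\Phi_q(e)$ for each edge $e$, such that entries belonging to different edges commute.
\end{defi}

\begin{defi}
A \emph{coloring} of $m\in\Omega_n$ is a pair $(\alpha,\beta)$ of maps from the strands of $G_m$ to $\{1,\dots,n\}$, where $\alpha$ is bijective on the strands at each white vertex and $\beta$ is bijective on those at each black vertex. Reading $\alpha$ along $u_w$ gives a permutation, and $\ell(\alpha)$ is the total number of inversions of these permutations over all white $w$. Define $\ell(\beta)$ in the same way from the black vertices. Put
$$
\wt(\alpha,\beta)=(-q)^{\ell(\alpha)+\ell(\beta)}\prod_{s}\Phi_q(e_s)_{\alpha(s)\beta(s)},
$$
with the factors multiplied in the order of $u_W$. The \emph{quantum trace} and the \emph{quantum partition function} are
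\begin{equation}\label{eq:trace}
\trq(\Phi_q,m)=\frac1{\prod_e[m_e]!}\sum_{\alpha,\beta}\wt(\alpha,\beta),
\qquad
Z_q(\Phi_q)=q^{-N\binom n2}\sum_{m\in\Omega_n}\trq(\Phi_q,m).
\end{equation}
\end{defi}

\begin{rema}
In \cite[Section 3.2]{DKOPT} the sum over colorings is written as a contraction. One places the tensor $\sum_\sigma(-q)^{\ell(\sigma)}x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$ at each black vertex of $G_m$ and the same tensor in the dual basis at each white vertex, and pairs $x_i^*$ with $x_j$ along a strand $s$ to get $\Phi_q(e_s)_{ij}$. A coloring is a choice of one term from each tensor, so \eqref{eq:trace} is that definition written in coordinates.
\end{rema}

\subsection{\texorpdfstring{$q$}{q}-Kasteleyn determinant}

\begin{defi}
The \emph{blow up graph} $\tilde G$ has vertices $(v,i)$ with $1\leq i\leq n$. For each edge $e$ of $G$, with ends $w$ and $b$, it has edges $(e,i,j)$ joining $(w,i)$ to $(b,j)$. Its vertices of each color are ordered lexicographically. A dimer cover $\tilde m$ of $\tilde G$ determines the following data.
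\begin{enumerate}
\item A multiweb $m$, where $m_e$ is the number of dimers $(e,i,j)$ in $\tilde m$.
\item The permutation $\tilde\sigma\in\mathfrak S_{Nn}$ taking each white vertex to its black partner.
\item For each $e$, the sets $S_e$ and $T_e$ of the indices $i$ and $j$, respectively, of these $m_e$ dimers. Numbering both sets increasingly turns the bijection $i\mapsto j$ into a permutation $\sigma_e\in\mathfrak S_{m_e}$.
\item For each vertex $v$, a permutation $\sigma_v\in\mathfrak S_n$. It is obtained by going through the edges at $v$ in order and writing out $S_e$ (if $v$ is white) or $T_e$ (if $v$ is black) increasingly.
\end{enumerate}
As in \cite[Section 4.2]{DKOPT}, the \emph{$q$-Kasteleyn determinant} is $\Kdetq(\Phi_q)=q^{-N\binom n2}\sum_{\tilde m}K(\tilde m)$, where
\begin{equation}\label{eq:term}
K(\tilde m)=(-1)^{\tilde\sigma}\,\epsilon^m\prod_vq^{\ell(\sigma_v)}\prod_eq^{\binom{m_e}2+\ell(\sigma_e)}\prod_{(e,i,j)\in\tilde m}\Phi_q(e)_{ij}
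\end{equation}
and the last product is taken in the order of the white endpoints.
\end{defi}

\section{The sign of a split graph}\label{sec:sign}

\begin{defi}
If two words $u,u'$ list the same letters once each, let $\sgn(u,u')$ be the sign of the permutation that rearranges one into the other. Call $m:E\to\Z_{\geq0}$ \emph{admissible} if every vertex of $G_m$ has degree congruent to $n$ modulo $2$. For such $m$, put
$$
\kappa(m)=\epsilon^m\,\sgn(u_W,u_B).
$$
\end{defi}

\begin{prop}\label{prop:sign}
The sign $\kappa(m)$ is the same for all admissible $m$.
\end{prop}

\begin{proof}
Sliding two adjacent letters together through a word is an even permutation. Hence, if new letters enter $u_W$ and $u_B$ in adjacent pairs, we may append these pairs at the ends of the words when computing $\sgn(u_W,u_B)$.

Adding $2$ to some $m_e$ inserts the same pair into both words and does not change $\epsilon^m$. So $\kappa(m)$ depends only on $m$ modulo $2$.

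Next let $f$ be a face of length $2r$ with $k$ cilia. Walk counterclockwise around $f$ from a black vertex, drawing new strands $s_1,t_1,\dots,s_r,t_r$ just inside its successive sides (Figure \ref{fig:face}). This produces $G_{m+\partial f}$, and $m+\partial f$ is again admissible. Because white vertices are read clockwise and black vertices counterclockwise, a corner without a cilium inserts the adjacent pair $s_it_i$ if it is white and $s_it_{i-1}$ if it is black, with indices modulo $r$. At a corner with a cilium, the pair $st$ in question is instead split, and the word at that vertex becomes $t\,u\,s$. Here $u$ consists of the old strands and the pairs from any other corners of $f$ at that vertex, so its length is congruent to $n$. Changing $t\,u\,s$ to $u\,s\,t$ therefore costs $(-1)^{n+1}$. After these $k$ changes, the pairs to be appended to $u_W$ and $u_B$ are
$$
s_1t_1\;s_2t_2\;\cdots\;s_rt_r
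\qquad\text{and}\qquad
s_1t_r\;s_2t_1\;\cdots\;s_rt_{r-1},
$$
which differ by an $r$-cycle. Thus $\sgn(u_W,u_B)$ is multiplied by $(-1)^{r-1+(n+1)k}$. By \eqref{eq:rule}, so is $\epsilon^m$, and $\kappa(m+\partial f)=\kappa(m)$.

Finally, let $m$ and $m'$ be admissible. The edges on which they differ modulo $2$ meet every vertex an even number of times, so they form an edge-disjoint union of cycles. Modulo $2$, each cycle is the sum of $\partial f$ over the faces of its component that it encloses. So $m'$ is congruent to $m$ plus a sum of face boundaries, and $\kappa(m')=\kappa(m)$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray!50,line width=3pt] (0,0) rectangle (3,3);
\draw[thick] (0,0) to[bend left=22] node[above] {$s_1$} (3,0);
\draw[thick] (3,0) to[bend left=22] node[left] {$t_1$} (3,3);
\draw[thick] (3,3) to[bend left=22] node[below] {$s_2$} (0,3);
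\draw[thick] (0,3) to[bend left=22] node[right] {$t_2$} (0,0);
\draw[red,very thick] (0,0)--(-.4,-.4) (3,3)--(3.4,3.4) (0,3)--(-.4,3.4) (3,0)--(2.5,.5);
\foreach \p in {(0,0),(3,3)} {\draw[fill=black] \p circle (.11);}
\foreach \p in {(3,0),(0,3)} {\draw[fill=white] \p circle (.11);}
\node[left] at (-.25,.15) {$\cdots s_1t_2\cdots$};
\node[left] at (-.25,2.85) {$\cdots s_2t_2\cdots$};
\node[right] at (3.25,2.85) {$\cdots s_2t_1\cdots$};
\node[right] at (3.25,.15) {$t_1\cdots s_1$};
\end{tikzpicture}
\caption{Adding a face with $r=2$ and $k=1$. The old bundles, possibly empty, are gray and the cilia are red. Each vertex is shown with its new word.}
\label{fig:face}
\end{figure}

\section{Quantum Kasteleyn theorem}\label{sec:proof}

\subsection{Sorted colorings}

Call $\alpha$ \emph{sorted} if it increases along every bundle.

\begin{lemma}\label{lem:sort}
For every $m\in\Omega_n$,
$$
\trq(\Phi_q,m)=\prod_eq^{\binom{m_e}2}\sum_{\alpha\ \mathrm{sorted}}\ \sum_\beta\wt(\alpha,\beta).
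$$
\end{lemma}

\begin{proof}
Put $F(\alpha)=\sum_\beta\wt(\alpha,\beta)$. Let $s,t$ be consecutive strands in the bundle of $e$ with $\alpha(s)<\alpha(t)$, and let a prime denote the exchange of the colors of $s$ and $t$. Group the maps $\beta$ into pairs $\beta,\beta'$ with $\beta(s)<\beta(t)$. For one such pair, let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the submatrix of $\Phi_q(e)$ in rows $\alpha(s),\alpha(t)$ and columns $\beta(s),\beta(t)$. The letters $s,t$ are adjacent in both $u_W$ and $u_B$, so each prime adds one inversion. Writing $X$ and $Y$ for the common factors on the left and right, we get
\begin{align*}
\wt(\alpha,\beta)+\wt(\alpha,\beta')&=X(ad-q\,bc)Y,\\
\wt(\alpha',\beta)+\wt(\alpha',\beta')&=X(q^2da-q\,cb)Y.
\end{align*}
The last two quantum matrix relations give $q^2da-q\,cb=q^2(ad-q\,bc)$. Hence $F(\alpha')=q^2F(\alpha)$.

Every $\alpha$ arises from a unique sorted $\alpha_0$ by permuting the colors of each bundle by some $\tau_e\in\mathfrak S_{m_e}$. This takes $\sum_e\ell(\tau_e)$ exchanges of the above kind, so $F(\alpha)=F(\alpha_0)\prod_eq^{2\ell(\tau_e)}$. Now sum over the $\tau_e$ and divide by $\prod_e[m_e]!$, using
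\[
\sum_{\tau\in\mathfrak S_p}q^{2\ell(\tau)}=\prod_{h=1}^p(1+q^2+\dots+q^{2h-2})=q^{\binom p2}[p]!.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $m\in\Omega_n$. Replacing each strand $s$ by the edge $(e_s,\alpha(s),\beta(s))$ is a bijection from the colorings $(\alpha,\beta)$ with $\alpha$ sorted to the dimer covers $\tilde m$ lying over $m$. Its inverse assigns the dimers $(e,i,j)$ to the strands of the bundle of $e$ in increasing order of $i$. We compare $\wt(\alpha,\beta)$ with $K(\tilde m)$.

\emph{Matrix entries.} The same entries occur in both. In both, those from a given edge are multiplied in increasing order of row, and entries from different edges commute. So the two products are equal.

\emph{Powers of $q$.} Reading $\alpha$ along $u_w$ gives $\sigma_w$. The inversions of $\beta$ within the bundle of $e$ are those of $\sigma_e$. Its inversions between different bundles at $b$ depend only on the sets $T_e$, and are those of $\sigma_b$. So
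$$
\ell(\alpha)+\ell(\beta)=\sum_v\ell(\sigma_v)+\sum_e\ell(\sigma_e).
$$

\emph{Signs.} Reordering each $u_w$ by increasing $\alpha$ turns $u_W$ into the list of the dimers by white endpoint. Reordering each $u_b$ by increasing $\beta$ turns $u_B$ into their list by black endpoint. These two lists differ by $\tilde\sigma$, so
$$
(-1)^{\tilde\sigma}=(-1)^{\ell(\alpha)}\,\sgn(u_W,u_B)\,(-1)^{\ell(\beta)}.
$$

Substituting in \eqref{eq:term} gives $K(\tilde m)=\kappa(m)\prod_eq^{\binom{m_e}2}\,\wt(\alpha,\beta)$. By Lemma \ref{lem:sort}, the dimer covers over $m$ therefore contribute $\kappa(m)\trq(\Phi_q,m)$ to $\sum_{\tilde m}K(\tilde m)$. Multiwebs are admissible, so $\kappa(m)$ is a constant $\kappa$ by Proposition \ref{prop:sign}. Summing over $m$ gives
$$
\Kdetq(\Phi_q)=\kappa\,Z_q(\Phi_q).
$$

For even $n$ the zero function is admissible, so $\kappa=\kappa(0)=1$. For odd $n$ any dimer cover $D$ of $G$ is admissible, so $\kappa=\kappa(D)$, which is the sign of $D$ in the ordinary Kasteleyn determinant. \qed

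\begin{rema}
\begin{enumerate}
\item When $q=1$ and all entries commute, the $K(\tilde m)$ are the terms of an ordinary determinant. The classical theorem of \cite{DKS} is thus a special case of the proof, and Kasteleyn's theorem for bipartite graphs is the case $n=1$.
\item If the rank $n_v$ depends on the vertex, call $m$ admissible when the degree of each $v$ is congruent to $n_v$. A cilium at $v$ then costs $(-1)^{n_v+1}$ in the proof of Proposition \ref{prop:sign}. This is the sign rule of \cite{KO}, and the same argument proves their determinant formula.
\end{enumerate}
\end{rema}

\section{Examples}

\begin{exam}
Let $n=1$ and let $G$ be a square, so that \eqref{eq:rule} asks for an odd number of negative edges. Its dimer covers have multiplicities $(1,0,1,0)$ and $(0,1,0,1)$. Proposition \ref{prop:sign} compares them through $(2,1,2,1)$, which is not a multiweb. It comes from the first cover by adding the face, and from the second by adding $2$ to two edges.
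\end{exam}

\begin{exam}
Let $n=2$ and let $G$ be a bigon with edges $e,e'$ carrying quantum matrices $P,R$. Put the black cilium inside and the white cilium outside, with $e$ first at the white vertex. By \eqref{eq:rule} we may take $\epsilon(e)=1$ and $\epsilon(e')=-1$. For $m=(1,1)$ the words are $u_W=st$ and $u_B=ts$, so $\kappa(m)=(-1)(-1)=1$. Both sides of Theorem \ref{main} equal
$$
(P_{11}P_{22}-qP_{12}P_{21})+(R_{11}R_{22}-qR_{12}R_{21})-P_{11}R_{22}-P_{22}R_{11}+q^{-1}P_{12}R_{21}+qP_{21}R_{12}.
$$
At $q=1$ this is $\det(P-R)$. For $P=I$ and $R=\mathrm{diag}(q,q^{-1})$ it is $2-q-q^{-1}$, the value found for this ciliation in \cite{DKOPT}.
\end{exam}

\begin{thebibliography}{99}

\bibitem{CFRS}
A. Chervov, G. Falqui, V. Rubtsov and A. Silantyev,
\emph{Algebraic properties of Manin matrices II: $q$-analogues and integrable systems}, arXiv:1210.3529.

\bibitem{CR}
D. Cimasoni and N. Reshetikhin,
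\emph{Dimers on surface graphs and spin structures. I}, Comm. Math. Phys. \textbf{275} (2007), 187--208.

\bibitem{DKOPT}
D. C. Douglas, R. Kenyon, N. Ovenhouse, S. Panitch and S. Tata,
\emph{A quantum N-dimer model}, arXiv:2510.07543.

\bibitem{DKS}
D. C. Douglas, R. Kenyon and H. Shi,
\emph{Dimers, webs, and local systems}, arXiv:2205.05139.

\bibitem{Gobron}
T. Gobron,
\emph{Graph theory and Pfaffian representations of Ising partition function}, arXiv:1312.7289.

\bibitem{Kasteleyn}
P. W. Kasteleyn,
\emph{Dimer statistics and phase transitions}, J. Math. Phys. \textbf{4} (1963), 287--293.

\bibitem{Kenyon}
R. Kenyon,
\emph{Conformal invariance of loops in the double-dimer model}, Comm. Math. Phys. \textbf{326} (2014), 477--497.

\bibitem{KO}
R. Kenyon and N. Ovenhouse,
\emph{Higher-rank dimer models}, arXiv:2312.03087.

\bibitem{Kuperberg}
G. Kuperberg,
\emph{An exploration of the permanent-determinant method}, Electron. J. Combin. \textbf{5} (1998), R46.

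\bibitem{PW}
B. Parshall and J.-P. Wang,
\emph{Quantum linear groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no. 439.

\bibitem{Sikora}
A. S. Sikora,
\emph{Skein theory for $SU(n)$-quantum invariants}, Algebr. Geom. Topol. \textbf{5} (2005), 865--897.

\bibitem{Speyer}
D. E. Speyer,
\emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian}, arXiv:1510.03501.

\bibitem{Tata}
S. Tata,
\emph{Rank-$N$ dimer models on surfaces}, arXiv:2408.12066.

\end{thebibliography}

\end{document}
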